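\documentclass[prd,amsmath,amssymb,notitlepage]{revtex4}
\usepackage{hyperref}
\begin{document}

\title{Information Content of an Oscillon Gas: A Counting Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gleiser and Stamatopoulos found numerically that their relative configurational entropy (RCE) follows the number density $n$ of oscillons formed during symmetry breaking. We replace this correlation by a law with proved error bounds. For randomly placed structures on a thermal background, we show that the original RCE increases with $n$ but starts quadratically, and that nonthermal radiation can imitate or erase the signal. We then define an RCE, $S_\gamma$, that compares the spacetime spectrum of the field with the closest spectrum of free waves. For any smooth solution of the nonlinear field equation in three spatial dimensions, $1-e^{-S_\gamma}$ equals $n\bar M/\langle\phi^2\rangle$ up to an explicit error, where $\bar M$ is the mean of $\int\phi^2d^3x$ per structure. The error is small when the structures are isolated and long-lived and the radiation is weakly nonlinear. Nothing is assumed about profiles, phases, or the spectrum of the radiation. A second relative entropy gives $n$ itself, without knowledge of $\bar M$.
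\end{abstract}

\maketitle

\section{Introduction}

A field driven out of equilibrium often separates into waves that fill the available volume and lumps that hold together. Some lumps are protected by a conserved charge, as $Q$-balls are \cite{Coleman}. Others, the oscillons, have no such protection and yet survive for very many periods \cite{Bogolyubsky,Gleiser94}. Oscillons form in large numbers after a symmetry-breaking quench \cite{GRT} and at the end of inflation \cite{Amin}. Their effects depend on how many there are, and the count is still commonly made by choosing a density threshold and enumerating the regions above it \cite{Gu}.

Can this number be read from the information content of the field? Building on their configurational entropy \cite{GS1}, Gleiser and Stamatopoulos introduced the relative configurational entropy (RCE), the Kullback-Leibler divergence of the normalized power spectrum from the thermal one \cite{GS2}. In simulations of a quench, it rose and fell with the oscillon number density. Gleiser and Graham applied a version based on the energy density to preheating, and described the dependence on number density as linear \cite{GG}. Related measures predict the lifetimes of single oscillons \cite{GSS}. All of this evidence is numerical. We know of no derivation of the relation between entropy and number density, of its coefficient, or of its range of validity.

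Another line of work uses frequency as well as wavenumber. In wave turbulence, solitons are identified as spectral weight away from the linear dispersion relation \cite{Laurie}, and the spectral energies of solitons and free waves have been compared in experiments \cite{Leduque}. The birth of a Bose star is signaled by a spectral peak at negative energy \cite{Levkov}. These are empirical diagnostics. Their mathematical relatives are the RAGE theorem \cite{RAGE} and results on attractors of nonlinear dispersive equations \cite{Tao,Komech}, which describe finite-energy solutions as $t\to\infty$.

Here we borrow the idea of measuring distance from the dispersion relation, build it into the RCE, and prove a relation that holds at finite density and over a finite time. The main result, Eq.~\ref{law}, is a linear law whose coefficient and error are both explicit. Its companion, Eq.~\ref{count}, determines the number density with no amplitude threshold and no calibration. We also show that no function of the equal-time field spectrum can obey such a law for general radiation.

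Section II sets up the model and locates the structures and the radiation in Fourier space. Section III examines the original RCE and derives the counting laws. Section IV discusses their scope. The Appendix proves the estimate needed for isolated structures.

\section{The Model}

We study a real scalar field in a periodic box of volume $\mathcal V$, in units where its mass is one. The field equation is
\begin{equation}
(\Box+1)\phi=U(\phi),\qquad U(\phi)=\phi-V'(\phi),\qquad \Box=\partial_t^2-\nabla^2 .
\label{eom}
\end{equation}
For definiteness we take the potential of Ref.~\cite{GS2},
\begin{equation}
V(\phi)=\frac{\phi^2}{2}-\alpha\frac{\phi^3}{3}+\frac{\phi^4}{8},\qquad U(\phi)=\alpha\phi^2-\frac{\phi^3}{2},
\end{equation}
with $\alpha\geq0$. Only the property $U=O(\phi^2)$ at small $\phi$ will matter, and the arguments apply unchanged to several components of equal mass. In this section $\phi$ is a single smooth solution, and no ensemble is involved.

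\subsection{Spacetime Modal Fraction}

We observe the field during $0\le t\le\tau$ through the window $w(t)=\sin^2(\pi t/\tau)$, set to zero at other times. Write $\|F\|^2=\int dt\,d^3x\,|F|^2$ and $\hat F(\omega,{\bf k})=\int dt\,d^3x\,e^{i\omega t-i{\bf k}\cdot{\bf x}}F$. An integral sign without a measure stands for $(2\pi\mathcal V)^{-1}\sum_{\bf k}\int d\omega$, so that $\int|\hat F|^2=\|F\|^2$. We define
\begin{equation}
u=\frac{w\phi}{\|w\phi\|},\qquad f(\omega,{\bf k})=|\hat u(\omega,{\bf k})|^2,\qquad
\beta=\frac{\|w\phi\|^2}{\mathcal V\int w^2dt}.
\end{equation}
The spacetime modal fraction $f$ is a probability density, and $\beta$ is the average of $\phi^2$ over the box and the window. The distance of a mode from the mass shell is
\begin{equation}
z(\omega,{\bf k})=\big|\,|\omega|-\Omega_k\big|,\qquad \Omega_k=\sqrt{k^2+1}.
\end{equation}
Given a resolution $\gamma>0$, we call the region $z\le\gamma$ the radiation band.

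\subsection{Structures and Radiation}

To describe a field with $N=n\mathcal V$ structures, we cover them with smooth functions $\chi_j(t,{\bf x})\in[0,1]$ that have disjoint supports, with $\chi_j=1$ on the core of the $j$th structure. Setting $\chi=\sum_j\chi_j$, we split the field into a bound part and a remainder,
\begin{equation}
u=b+r,\qquad b=\chi u,\qquad r=(1-\chi)u .
\end{equation}
The weight of a structure is the time average $M_j=\|w\chi_j\phi\|^2/\int w^2dt$. If $\bar M$ is the mean of the $M_j$, the structures carry a share
\begin{equation}
W=\|b\|^2=\frac{n\bar M}{\beta}\le1
\end{equation}
of the total power. The function $\chi$ serves only to state what is being counted. It is not needed to compute any of the entropies below.

We first show that the field equation keeps $r$ near the mass shell. With $\zeta=w(1-\chi)$, Eq.~\ref{eom} gives
\begin{equation}
(\Box+1)(\zeta\phi)=\zeta U-\phi\,\Box\zeta+2\partial_t(\phi\,\partial_t\zeta)-2\nabla\cdot(\phi\nabla\zeta).
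\end{equation}
Take the Fourier transform and divide by $|\omega|+\Omega_k$. The multiplier on the left then has modulus $|\Omega_k^2-\omega^2|/(|\omega|+\Omega_k)=z$. On the right we use $|\omega|+\Omega_k\ge1$ for the first two terms, and $|\omega|+\Omega_k\ge\sqrt{\omega^2+k^2}$ for the last two. Plancherel's theorem yields
\begin{equation}
\int z^2|\hat r|^2\le\epsilon^2,\qquad
\epsilon=\frac{\|\zeta U\|+\|\phi\,\Box\zeta\|+2\|\phi\,\partial\zeta\|}{\|w\phi\|},
\label{eps}
\end{equation}
where $|\partial\zeta|^2=(\partial_t\zeta)^2+|\nabla\zeta|^2$. The nonlinearity inside the cores, however strong, does not appear. In what follows $\epsilon$ may be replaced by any upper bound.

To obtain such a bound, suppose that $|\phi|\le a$ wherever $\chi\ne1$, that $|\partial\chi|\le1$ and $|\Box\chi|\le1$, and that $\tau\ge\pi$. Let $Y$ be the share of $\|u\|^2$ in the transition layers $0<\chi<1$. Since $|\dot w|\le\pi/\tau$, $|\ddot w|\le2\pi^2/\tau^2$ and $\Box\zeta=\ddot w(1-\chi)-2\dot w\dot\chi-w\Box\chi$, we find
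\begin{equation}
\epsilon\le\Big(\alpha+\frac a2\Big)a+3\sqrt Y+\frac{6\pi\Lambda}{\tau},\qquad
\Lambda^2=\frac{\int_0^\tau dt\int d^3x\,\phi^2}{\|w\phi\|^2}.
\label{epsbound}
\end{equation}
For steady power, $\Lambda^2=8/3$. Thus $\epsilon$ is small when the radiation has small amplitude, little power sits at the edges of the structures, and the window is long. The radiation may still carry most of the total power.

Next we show that $b$ avoids the mass shell. Its proximity to the shell is measured by
\begin{equation}
\eta=\frac1W\int\min\Big(1,\frac{\gamma^2}{z^2}\Big)|\hat b|^2,
\label{eta}
\end{equation}
with $\eta=0$ if $W=0$. Call the structures {\it isolated} if each $\chi_j$ is supported within a distance $\rho\ge8$ of a center ${\bf x}_j(t)$, with $|\dot{\bf x}_j|\le1/2$, and if distinct centers, periodic images included, always remain at least a distance $\ell>2\rho+3/\gamma$ apart. We prove in the Appendix that isolated structures obey
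\begin{equation}
\eta\le18\,\gamma\rho^2 .
\label{isolated}
\end{equation}
The reason is that free waves leave a region of radius $\rho$ in a time of order $\rho^2$, so a field confined there for longer cannot be made of them. Equation~\ref{isolated} allows any shape and any time dependence. If a fraction $q$ of $\|b\|^2$ belongs to structures that are not isolated, the triangle inequality in Eq.~\ref{eta} gives $\sqrt\eta\le\rho\sqrt{18\gamma}+\sqrt q$.

Isolation can be dropped when the structures are known to oscillate below the mass gap. If all but a fraction $\nu$ of $\int|\hat b|^2$ lies at $|\omega|\le1-\Delta$, where $z\ge\Delta$, then directly
\begin{equation}
\eta\le\nu+\frac{\gamma^2}{\Delta^2}.
\label{subgap}
\end{equation}
For slowly moving oscillons, $\Delta$ is set by the fundamental frequency, while $\nu$ accounts for higher harmonics and for leakage from the window.

\section{Information Content of a Gas of Coherent Structures}

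\subsection{The Equal-Time RCE}

The RCE of Ref.~\cite{GS2} is $S_f=\sum_{\bf k}f_{\bf k}\ln(f_{\bf k}/g_{\bf k})$, where $f_{\bf k}$ is the normalized power spectrum at one instant and $g_{\bf k}>0$ is the thermal one. We evaluate it on a lattice, using ensemble-averaged spectra and omitting the zero mode, for the configurations
\begin{equation}
\phi({\bf x})=\phi_{\rm rad}({\bf x})+\sum_{j=1}^N\phi_j({\bf x}-{\bf x}_j).
\label{gas}
\end{equation}
The positions are uniformly distributed, and independent of one another, of the profiles and of the radiation. The profiles may be synchronized. As in the theory of shot noise \cite{Rice}, all cross terms vanish because $\langle e^{i{\bf k}\cdot{\bf x}_j}\rangle=0$ for ${\bf k}\neq0$. Hence
\begin{equation}
f_{\bf k}=(1-W)\,g^{\rm rad}_{\bf k}+W h_{\bf k},\qquad W=\frac{n\bar M}{\beta_{\rm rad}+n\bar M}.
\label{mixture}
\end{equation}
Here $g^{\rm rad}$ and $h$ are the normalized mean spectra of the radiation and of the profiles. The radiation variance $\beta_{\rm rad}$ and the weight $\bar M$ are instantaneous and exclude the zero mode.

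Suppose first that the radiation is thermal, $g^{\rm rad}=g$, and that $h\ne g$. Then $S_f$ and $dS_f/dW$ vanish at $W=0$, while $d^2S_f/dW^2=\sum_{\bf k}(h_{\bf k}-g_{\bf k})^2/f_{\bf k}>0$. So $S_f$ increases strictly with $n$, which establishes the correlation of Ref.~\cite{GS2} for this gas. However,
\begin{equation}
S_f=\frac{W^2}{2}\sum_{\bf k}\frac{(h_{\bf k}-g_{\bf k})^2}{g_{\bf k}}+O(W^3).
\label{quadratic}
\end{equation}
The RCE is quadratic at low density and saturates as $W\to1$. It can be approximately linear only in an intermediate range.

Now let the radiation be nonthermal. For $W\le\min_{\bf k}g_{\bf k}/h_{\bf k}$, the spectrum $g^{\rm rad}=(g-Wh)/(1-W)$ is admissible and gives $S_f=0$ although structures are present. Conversely, Gaussian waves with the spectrum of Eq.~\ref{mixture} and variance $\beta_{\rm rad}+n\bar M$ reproduce the power spectrum of the gas with $N=0$. In a dilute system these waves are arbitrarily weak. Therefore no function of the equal-time field spectrum determines $n$ or $W$.

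The energy-density version of Ref.~\cite{GG} has a different limitation. Take bounded profiles of compact support, let the radiation be Gaussian with variance $O(n)$ in $\phi$ and $\dot\phi$, and let $n\to0$. The sum of the energy densities of the separate structures has variance of order $n$. The full energy density differs from this sum by radiation, cross and overlap terms, whose mean square is $O(n^2)$. Its modal fraction thus tends to the mean single-structure one, whatever the value of $W$.

\subsection{The Spacetime RCE and the Counting Law}

The ambiguity in Eq.~\ref{mixture} arises because the field is compared with just one state of the radiation. We compare it with all of them, and define
\begin{equation}
S_\gamma=\min_g\int g\ln\frac gf ,
\label{def}
\end{equation}
where $g(\omega,{\bf k})$ ranges over the probability densities supported in the radiation band. This is an information projection in the sense of Csisz\'ar \cite{Csiszar}. The arguments appear in the opposite order from $S_f$, since the other order would give infinity.

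The minimum is easily found. Let $p=\int_{z>\gamma}f$, and let $g_*$ equal $f/(1-p)$ in the band and zero outside. Then $\int g\ln(g/f)=\int g\ln(g/g_*)-\ln(1-p)$. The first term is nonnegative and vanishes at $g=g_*$, so
\begin{equation}
S_\gamma=-\ln(1-p).
\end{equation}

We can now state the main result. {\it For every smooth solution of Eq.~\ref{eom} with $w\phi\not\equiv0$, every choice of $\chi$, and every $\gamma>0$,}
\begin{equation}
\left|\,1-e^{-S_\gamma}-\frac{n\bar M}{\beta}\,\right|\le\Big(\sqrt{\eta W}+\frac{\epsilon}{\gamma}\Big)^2 .
\label{law}
\end{equation}

To prove it, insert $\hat u=\hat b+\hat r$ in the definition of $p$:
\begin{equation}
p-W=-\int_{z\le\gamma}|\hat b|^2+2\,{\rm Re}\int_{z>\gamma}\hat b^*\hat r+\int_{z>\gamma}|\hat r|^2 .
\end{equation}
Equations~\ref{eta} and \ref{eps} bound the first and last integrals,
\begin{equation}
\int_{z\le\gamma}|\hat b|^2\le\eta W,\qquad \int_{z>\gamma}|\hat r|^2\le\frac{\epsilon^2}{\gamma^2}.
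\label{leaks}
\end{equation}
For the middle one, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\int_{z>\gamma}\hat b^*\hat r\Big|\le\Big(\int_{z>\gamma}\frac{|\hat b|^2}{z^2}\Big)^{1/2}\Big(\int z^2|\hat r|^2\Big)^{1/2}\le\sqrt{\eta W}\,\frac\epsilon\gamma .
\end{equation}
The three contributions add up to the right side of Eq.~\ref{law}.

The estimates of Section II turn this into a statement about physical parameters. For structures that are isolated at the resolution $\gamma=(2\epsilon^2/9\rho^2)^{1/3}$, Eq.~\ref{isolated} and $W\le1$ give
\begin{equation}
\left|\,1-e^{-S_\gamma}-\frac{n\bar M}{\beta}\,\right|\le25\,(\rho^2\epsilon)^{2/3}.
\label{optimal}
\end{equation}
The accuracy is governed by the ratio of the dispersal time $\rho^2$ to the time $1/\epsilon$ over which the radiation propagates freely. The volume and the number of structures do not enter. For structures below the gap, at any separation, Eq.~\ref{subgap} with $\gamma=\sqrt{\epsilon\Delta}$ bounds the same difference by $(\sqrt\nu+2\sqrt{\epsilon/\Delta})^2$.

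Both defects of the equal-time RCE are removed. When $\eta\ll1$ and $\epsilon^2/\gamma^2\ll W\ll1$, we have $S_\gamma\simeq n\bar M/\beta$, which is linear where Eq.~\ref{quadratic} is quadratic. When there are no structures, we take $\chi=0$ and find $1-e^{-S_\gamma}\le\epsilon^2/\gamma^2$. Weak waves therefore give a small signal however far they are from equilibrium.

As an illustration, let $n\to0$ with $W$ and $\bar M$ fixed, so that structures and radiation carry comparable power. Suppose that $a=O(n^{1/2})$, that $\ell\sim n^{-1/3}$, and that $\rho=O(\ln n^{-1})$, as is appropriate for exponential tails. Suppose also that these conditions hold during a time $\tau\ge n^{-1/2}$ with $\Lambda$ bounded. Then $Y=O(n\rho^3)$, and Eq.~\ref{epsbound} gives $\epsilon=O(n^{1/2}\rho^{3/2})$. With $\gamma=4/\ell$, the error in Eq.~\ref{law} is $O(n^{1/3}\ln^3n^{-1})$.

There are solutions for which the error is as small as we please. Take a complex field with a smooth potential $V\ge c|\phi|^2$, $c>0$, that admits $Q$-balls. Fix a large $\rho$, let the cores have radius $\rho/2$, and set $\tau=\rho^3$. Start from identical $Q$-balls at rest, spaced by $\ell\sim n^{-1/3}$, plus waves that are $O(n^{1/2})$ together with their derivatives. By finite propagation speed and continuous dependence on the data, the field on $[0,\tau]$ uniformly approaches the nearest $Q$-ball as $n\to0$. In this limit $a$ and $Y$ are exponentially small in $\rho$, and energy conservation bounds $\Lambda$. Hence $\rho^2\epsilon=O(1/\rho)$.

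\subsection{Number Density without Calibration}

Equation~\ref{law} gives the product $n\bar M$. To separate the factors we adapt an observation from signal analysis, that R\'enyi entropies count well-separated components \cite{Baraniuk}. Let $\psi$ be the part of $u$ outside the radiation band. The Fourier transform of $\psi-b$ is $-\hat b$ in the band and $\hat r$ outside it, so Eq.~\ref{leaks} gives
\begin{equation}
\|\psi-b\|\le\xi\,\|b\|,\qquad \xi^2=\eta+\frac{\epsilon^2}{\gamma^2W}.
\label{recover}
\end{equation}
For any field $F$, define its power smoothed over balls of radius $R$ and volume $v_R=4\pi R^3/3$,
\begin{equation}
m_F({\bf x})=\frac1{v_R}\int dt\int_{|{\bf y}-{\bf x}|\le R}d^3y\,|F|^2,\qquad \int m_F\,d^3x=\|F\|^2 .
\end{equation}
The R\'enyi divergence of order $1/2$ \cite{Renyi} between $m_\psi/\|\psi\|^2$ and the uniform distribution is
\begin{equation}
D_R=-2\ln\int d^3x\,\sqrt{\frac{m_\psi({\bf x})}{\mathcal V\,\|\psi\|^2}} .
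\label{DR}
\end{equation}
Suppose that each $\chi_j$ stays inside a fixed ball of radius $\rho<R$, and that the centers of these balls, images included, are more than $2(R+\rho)$ apart. If $b$ and $\psi$ are nonzero, then
\begin{equation}
\left|\,e^{-D_R/2}-\theta\sqrt{\kappa\,n\,v_R}\,\right|\le2\xi,\qquad
\kappa=\frac{\big(N^{-1}\sum_j\sqrt{M_j}\big)^2}{\bar M},
\label{count}
\end{equation}
for some $\theta$ between $(1-\rho/R)^3$ and $(1+\rho/R)^3$.

To see this, first replace $\psi$ by $b$ in Eq.~\ref{DR}. A ball of radius $R$ meets at most one structure. The function $\sqrt{v_Rm_b}$ therefore equals $\|\chi_ju\|$ within a distance $R-\rho$ of the $j$th center, is at most $\|\chi_ju\|$ out to $R+\rho$, and vanishes outside these regions. The integral in Eq.~\ref{DR} becomes
\begin{equation}
\theta\sqrt{\frac{v_R}{\mathcal V}}\;\frac{\sum_j\|\chi_ju\|}{\|b\|}=\theta\sqrt{\kappa\,n\,v_R}.
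\end{equation}
Now put $F=\psi/\|\psi\|$ and $G=b/\|b\|$. The triangle inequality gives $|\sqrt{m_F}-\sqrt{m_G}|\le\sqrt{m_{F-G}}$ at each point. By the Cauchy-Schwarz inequality and Eq.~\ref{recover}, the replacement changed the integral by at most
\begin{equation}
\int d^3x\sqrt{\frac{m_{F-G}}{\mathcal V}}\le\|F-G\|\le\frac{2\|\psi-b\|}{\|b\|}\le2\xi ,
\end{equation}
which proves Eq.~\ref{count}.

The factor $\kappa\le1$ equals one for equal weights and depends only weakly on their spread. If $M_-\le M_j\le M_+$, average the inequality $(\sqrt{M_+}-\sqrt{M_j})(\sqrt{M_j}-\sqrt{M_-})\ge0$ over $j$, and use $\bar M+\sqrt{M_+M_-}\ge2\bar M^{1/2}(M_+M_-)^{1/4}$. The result is the classical P\'olya-Szeg\H{o} bound
\begin{equation}
\kappa\ge\frac{4\sqrt{M_+M_-}}{(\sqrt{M_+}+\sqrt{M_-})^2},
\end{equation}
which exceeds $0.97$ when the weights differ by up to a factor of two. In that case, for $\rho\ll R$ and $\xi^2\ll nv_R$,
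\begin{equation}
n\simeq\frac{e^{-D_R}}{v_R},
\end{equation}
with a bias from unequal weights of at most $3\%$. For structures at rest in the dilute limit described above, the choice $R=\ell/3$ makes the remaining relative error $O(n^{1/6}\ln^{3/2}n^{-1})$. Once $n$ is known, Eq.~\ref{law} supplies $\bar M$.

\section{Conclusion and Discussions}

We derived a relation between relative entropy and the abundance of coherent structures, which had previously been inferred from simulations. For a random gas on a thermal background, the equal-time RCE is increasing but nonlinear in the number density. For general radiation it does not determine the density at all. The spacetime RCE obeys the linear law of Eq.~\ref{law} for solutions of the full field equation, and Eq.~\ref{count} gives the number density without a calibration run.

The inequalities hold for all parameter values, but they are informative only when the radiation is weakly nonlinear. For Gaussian radiation, the first term of $\epsilon$ is about $\sqrt3\,\alpha\beta_{\rm rad}/\sqrt\beta$. In the main simulation of Ref.~\cite{GS2}, $\alpha=3/2$ and the thermal variance is near $0.12$, so this term is of order one. Our bounds do not constrain that hot system. They apply to colder or more dilute ones. For oscillons, the finite lifetime also limits $\tau$ and the emitted waves contribute to $Y$, so the guaranteed accuracy improves with longevity. The constants are worst-case values, and we have not tested the measures numerically.

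The derivation extends in two direct ways. Friction or a coupling to other fields can be included in $U$, and then appears only through $\epsilon$. On a spatial lattice, Eqs.~\ref{subgap} and \ref{law} hold with the lattice dispersion relation and $\epsilon=\|(\Box+1)r\|$, because $z\le|\Omega_k^2-\omega^2|$. To reach the hot regime, one would have to replace the free mass shell by the spectral function of the interacting medium. That problem remains open.

\section{Appendix: Spectral Weight of Isolated Structures near the Mass Shell}

Here we prove Eq.~\ref{isolated}. The argument combines a band-limited majorant, as in large-sieve uncertainty principles \cite{DonohoLogan}, with integrable local decay of free waves, as in Kato's theory of smooth operators \cite{Kato}. We will show that
\begin{equation}
\mu(s)\equiv\int_{z\le s}|\hat b|^2\le9\,s\rho^2W\qquad\text{for all }s\ge\gamma .
\label{mu}
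\end{equation}
This suffices, since $\min(1,\gamma^2/z^2)=\int_{\max(\gamma,z)}^\infty2\gamma^2s^{-3}ds$, and therefore
\begin{equation}
\eta W=\int_\gamma^\infty\frac{2\gamma^2}{s^3}\,\mu(s)\,ds\le18\,\gamma\rho^2W .
\end{equation}

Consider the Fej\'er function
\begin{equation}
H(y)=\frac32\,\frac{\sin^2(y/s)}{(y/s)^2}=\frac{3s}{4}\int_{-2/s}^{2/s}dt\,\Big(1-\frac{s|t|}{2}\Big)e^{iyt}.
\end{equation}
It is nonnegative, and $H(y)\ge1$ for $|y|\le s$ because $\sin^21>2/3$. The indicator function of $z\le s$ is thus at most
\begin{equation}
H(\omega-\Omega_k)+H(\omega+\Omega_k)=\frac{3s}{2}\int_{-2/s}^{2/s}dt\,\Big(1-\frac{s|t|}{2}\Big)e^{i\omega t}\cos(\Omega_kt).
\end{equation}
Let $\Omega=\sqrt{1-\nabla^2}$, and let $(\cdot,\cdot)$ and $|\cdot|_2$ be the spatial inner product and norm. Multiplying by $|\hat b|^2$ and using Plancherel's theorem, we obtain
\begin{equation}
\mu(s)\le3s\int_0^{2/s}dt\int dt'\,\big|\big(b(t'+t),\cos(\Omega t)\,b(t')\big)\big| ,
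\label{majorant}
\end{equation}
where negative $t$ has been folded onto positive $t$ using the symmetry of $\cos(\Omega t)$. We claim that, for $0<t\le2/\gamma$,
\begin{equation}
\big|\big(b(t'+t),\cos(\Omega t)\,b(t')\big)\big|\le K(t)\,|b(t'+t)|_2\,|b(t')|_2,\qquad K(t)=\min\big(1,\rho^3t^{-3/2}\big).
\label{decay}
\end{equation}
For $t\le\rho^2$ this holds because $\cos(\Omega t)$ has norm at most one. We may thus assume $t\ge\rho^2\ge8\rho$.

In infinite space, the kernel of $\sin(\Omega t)/\Omega$ is the retarded Green's function \cite{MorseFeshbach}. It vanishes for $|{\bf x}|>t$, is singular on the light cone, and equals $-J_1(\sigma)/(4\pi\sigma)$ for $|{\bf x}|<t$, where $\sigma=\sqrt{t^2-|{\bf x}|^2}$. Its time derivative is the kernel of $\cos(\Omega t)$, which also vanishes outside the cone. Strictly inside the cone it is
\begin{equation}
C(t,{\bf x})=\frac{t\,J_2(\sigma)}{4\pi\sigma^2}.
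\end{equation}
The kernel in the periodic box is the sum over images.

Take a point of one structure at time $t'$, and a point of another structure, or of an image, at time $t'+t$. Their distance is at least $\ell-2\rho-t/2$. This exceeds $t$, since $\ell>2\rho+3/\gamma$ and $t\le2/\gamma$. Such pairs do not contribute to Eq.~\ref{decay}.

Two points of the same structure at these times are at most $2\rho+t/2\le3t/4$ apart. Their separation lies strictly inside the cone, with $\sigma\ge\sqrt7\,t/4>40$. The Bessel function satisfies $J_2(\sigma)^2\le2/(\pi\sqrt{\sigma^2-4})$ for $\sigma>2$ \cite{Watson}, so $|J_2(\sigma)|\le\sigma^{-1/2}$ in our range. Since $(4/\sqrt7)^{5/2}<3$, it follows that
\begin{equation}
|C|\le\frac{3}{4\pi}\,t^{-3/2}.
\end{equation}
Each $b_j=\chi_ju$ is supported in a ball of radius $\rho$, so $\int|b_j|\,d^3x\le(4\pi\rho^3/3)^{1/2}|b_j|_2$. The $j$th structure therefore contributes at most $\rho^3t^{-3/2}|b_j(t'+t)|_2\,|b_j(t')|_2$. Summing over $j$ with the Cauchy-Schwarz inequality proves Eq.~\ref{decay}.

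Finally, $\int dt'\,|b(t'+t)|_2\,|b(t')|_2\le W$ and $\int_0^\infty K\,dt=3\rho^2$. Inserting these in Eq.~\ref{majorant} gives Eq.~\ref{mu}.

\end{document}
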